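\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\oM}{\overline M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[Scattering data of internal sources]{Uniqueness and non-uniqueness for the scattering data of internal sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a compact Riemannian manifold is determined by the directions in which unknown interior point sources are seen from its boundary. Lassas, Saksala and Zhou proved this for non-trapping manifolds with strictly convex boundary and a generic metric. We show that non-trapping alone suffices, in every dimension and for an arbitrary smooth boundary. Genericity alone also suffices, and for a generic manifold with strictly convex boundary it is enough to observe on any open part of the boundary. The statement without hypotheses is false: on a ball of any dimension $n\geq2$ we construct two non-isometric metrics with strictly convex boundary and the same data.
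\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, problem setting and main results}

Imagine a body that contains many lamps, each of its own colour. An observer who walks on the surface records, for each colour, all directions from which light of that colour arrives. The observer has no clock and does not know where the lamps are. Lassas, Saksala and Zhou \cite{LSZ} asked whether such a record determines the geometry of the body.

Let $(N,g)$ be a closed, connected, smooth Riemannian manifold of dimension $n\ge2$. Let $M\subset N$ be an open set such that $\oM$ is a smooth manifold with interior $M$ and non-empty boundary $\p M$. Every compact connected Riemannian manifold with non-empty boundary arises in this way, and nothing below depends on the choice of $N$. We write $SN$ for the unit tangent bundle, $\pi$ for the projection of a bundle to its base, and $\gamma_\xi:\R\to N$ for the geodesic with initial velocity $\xi\in SN$. Put
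\[
\tau_{exit}(\xi)=\inf\{t>0;\ \gamma_\xi(t)\notin\oM\},\qquad \xi\in S\oM .
\]
The manifold $\oM$ is \emph{non-trapping} if $\tau_{exit}$ is finite everywhere.

Let $\Gamma\subset\p M$ be open and non-empty. The \emph{scattering set} of a source $p\in M$ is
\[
R_\Gamma(p)=\{\dot\gamma_\xi(t)^T;\ \xi\in S_pN,\ 0\le t\le\tau_{exit}(\xi),\ \gamma_\xi(t)\in\Gamma\}\subset T\Gamma,
\]
where the superscript $T$ denotes the component tangent to the boundary. The sources form a dense set $D\subset M$, which may be countable. The \emph{scattering data of internal sources} consist of the smooth manifold $\Gamma$ and the unlabelled collection $\{R_\Gamma(p);\ p\in D\}$. Two such configurations $(\oM_i,g_i,\Gamma_i,D_i)$, $i=1,2$, have \emph{equivalent data} if there is a diffeomorphism $\phi:\Gamma_1\to\Gamma_2$ with
\begin{equation}\label{eq:data}
\{D\phi(R_{\Gamma_1}(p));\ p\in D_1\}=\{R_{\Gamma_2}(q);\ q\in D_2\}.
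\end{equation}

The main theorem of \cite{LSZ} concerns the case $\Gamma_i=\p M_i$, $D_i=M_i$. It states that \eqref{eq:data} forces the manifolds to be isometric if both of them satisfy three conditions: the manifold is non-trapping, the boundary is strictly convex, and
\begin{equation}\label{eq:KPP}
\text{at most $2n+2$ geodesics of $N$ have given endpoints and a given length.}
\end{equation}
By a theorem of Kupka, Peixoto and Pugh \cite{KPP}, property \eqref{eq:KPP} holds for a residual set of smooth metrics on $N$. Our first result removes the last two conditions, and imposes the first on only one of the manifolds.

\begin{Theorem}\label{th:nontrapping}
Suppose that \eqref{eq:data} holds with $\Gamma_i=\p M_i$, $i=1,2$, and that one of $\oM_1$, $\oM_2$ is non-trapping. Then $\phi$ extends to a Riemannian isometry $(\oM_1,g_1)\to(\oM_2,g_2)$.
\end{Theorem}

Several related data sets determine an arbitrary compact manifold with boundary (see Section \ref{sec:lit}), so one might expect that non-trapping can be dropped too. It cannot, even when the boundary is strictly convex.

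\begin{Theorem}\label{th:counter}
For every $n\ge2$ there are smooth, rotationally symmetric metrics $g_+$ and $g_-$ on the closed $n$-ball $\oM$ with the following properties.
\begin{itemize}
\item[(i)] They coincide near $\p M$, and $\p M$ is strictly convex.
\item[(ii)] They have the same collection $\{R_{\p M}(p);\ p\in M\}$.
\item[(iii)] They are not isometric.
\end{itemize}
The two metrics can be taken arbitrarily close to each other in $C^\infty$.
\end{Theorem}

The mechanism behind this example is perfect focusing, and without it uniqueness returns. Call $q\in\oM$ a \emph{focusing point} if there are $q'\in\oM$, $\ell>0$ and a non-empty open set $O\subset S_qN$ such that
\[
\gamma_\eta([0,\ell])\subset\oM\quad\text{and}\quad\gamma_\eta(\ell)=q'\qquad\text{for all }\eta\in O .
\]
Let $\cF(\oM)$ be the set of focusing points. It is empty if \eqref{eq:KPP} holds, and also if $\oM$ has no conjugate points. The \emph{visible part} $M^\Gamma$ is the open set of those $p\in M$ from which some geodesic runs inside $M$ until it meets $\Gamma$ transversally. We write $\cH^{n-1}$ for the $(n-1)$-dimensional Hausdorff measure.

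\begin{Theorem}\label{th:generic}
Suppose that \eqref{eq:data} holds for some non-empty open sets $\Gamma_i\subset\p M_i$, and that $\cH^{n-1}(\cF(\oM_i))=0$ for one $i\in\{1,2\}$. Then there is a Riemannian isometry $M_1^{\Gamma_1}\to M_2^{\Gamma_2}$ that extends continuously to $\Gamma_1$ by $\phi$. It extends to a Riemannian isometry $(\oM_1,g_1)\to(\oM_2,g_2)$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Gamma_i=\p M_i$ for $i=1,2$;
\item[(b)] $M_1$ and $M_2$ are connected and one of them has strictly convex boundary.
\end{itemize}
\end{Theorem}

Trapped geodesics are allowed in Theorem \ref{th:generic}. Thus the three conditions of \cite{LSZ} play the following roles: non-trapping alone gives uniqueness, genericity alone gives uniqueness, and strict convexity alone does not. For partial data, Proposition \ref{pr:waveguide} shows that non-trapping cannot replace the focusing hypothesis of Theorem \ref{th:generic}. The boundary in that example is not convex, and we do not decide whether such an example exists with strictly convex boundary. Nor do we decide whether Theorem \ref{th:nontrapping} extends to trapped sets of measure zero. The trapped set in Theorem \ref{th:counter} has interior points.

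\subsection{Outline of this paper}
In Section \ref{sec:regular} we recover the boundary metric and discard a null set of glancing and trapped geodesics. In Section \ref{sec:local} we show, with no hypothesis on the manifolds, that \eqref{eq:data} produces local isometries on a dense open subset of the visible part. These can fail to fit together only at certain branch points. In Section \ref{sec:branch} we exclude branch points under the hypotheses of either uniqueness theorem, and in Section \ref{sec:global} we assemble the global isometry. Section \ref{sec:examples} contains the counterexamples.

\subsection{Previous literature}\label{sec:lit}

\subsubsection{Scattering and lens rigidity}
For a non-trapping manifold with strictly convex boundary, the data determine the scattering relation \cite{LSZ}. Theorem \ref{th:nontrapping} therefore overlaps with known rigidity theorems. Stefanov, Uhlmann and Vasy \cite{SUV} proved lens rigidity in dimension $n\ge3$ under a convex foliation condition, and Alexakis and Lassas \cite{AL} proved it for oriented non-trapping surfaces with strictly convex boundary. We use neither result, and we need neither a foliation nor a convex boundary.

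It is classical that trapping can destroy lens rigidity for rotationally symmetric metrics, see \cite{GM,Cr}. The metrics of Theorem \ref{th:counter} are of this kind, and are built from Zoll's metrics of revolution \cite[Chapter 4]{Be}. The new point is that they also have the same scattering sets, including those of the sources in the region where the metrics differ.

\subsubsection{Data that contain travel times}
Boundary distance functions \cite{KKL}, the broken scattering relation in dimension $n\geq 3$ \cite{KLU} and Meyerson's stitching data \cite{Me} determine a compact manifold with no assumption on its geometry. The same is true of the distance difference functions of Lassas and Saksala \cite{LS}, by the work of Ivanov \cite{I1,I2}. Partial boundary distance data are treated in \cite{PS}. A scattering set contains the boundary gradient of the distance to the source, but it does not tell which of the arriving rays are minimizing. Theorem \ref{th:counter} shows that this is a real loss of information.

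\subsubsection{Skies and light observation sets}
In Lorentzian geometry, conformal structures have been recovered from the families of light rays through points. We mention \cite{BIL}, where skies are assumed to separate points, and the boundary versions of Larsson \cite{La} and Hintz and Uhlmann \cite{HU}. Proposition \ref{pr:waveguide} is similar in spirit to a family of spacetimes in \cite{La} whose members differ by whole periods.

\subsubsection{Absolute optical instruments}
Lemma \ref{le:maxwell} is a version of Maxwell's theorem that perfect imaging preserves optical length, which Carath\'eodory \cite{Ca} proved in general form. The idea of recovering a metric from an open set of unit directions also appears in \cite{KKL,I1,I2}. This local argument takes the place of the geodesic equivalence and the boundary determination used in \cite{LSZ}.

\section{Geodesics from the boundary and the regular part of the data}\label{sec:regular}

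\subsection{Parametrization of the observed geodesics}
We first consider a single manifold. Let $\nu$ be the outer unit normal and let $B=\{w\in T\Gamma;\ |w|<1\}$. For $w\in B$, let $\beta_w:\R\to N$ be the geodesic with
\[
\dot\beta_w(0)=-w-\sqrt{1-|w|^2}\,\nu .
\]
It is the reverse of the geodesic that is observed as $w$. Put
\[
\tau(w)=\inf\{t>0;\ \beta_w(t)\in\p M\}\in(0,\infty],\qquad \Phi(w,t)=\dot\beta_w(t)\in SN .
\]
We say that $w$ is \emph{regular} if $\tau(w)<\infty$ and $\beta_w$ is transversal to $\p M$ at time $\tau(w)$. In that case $\Phi(w,\cdot)$ is injective on $[0,\tau(w)]$, and for $p\in M$
\begin{equation}\label{eq:incidence}
w\in R_\Gamma(p)\iff p\in\beta_w([0,\tau(w)]).
\end{equation}
Let $\alpha_\xi(Y)=\langle\xi,D\pi\,Y\rangle$ be the contact form of $SN$. Let $\lambda_w(Y)=-\langle w,D\pi\,Y\rangle$, a one-form on $B$ that depends only on the metric of $\Gamma$.

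\begin{Lemma}\label{le:param}
The following hold.
\begin{itemize}
\item[(i)] $\Phi^*\alpha=dt+\lambda$ on $B\times\R$.
\item[(ii)] $\Phi$ is a diffeomorphism of $\{(w,t);\ 0<t<\tau(w)\}$ onto an open set $\widehat\Omega\subset SM$, and $\pi(\widehat\Omega)=M^\Gamma$.
\item[(iii)] The regular vectors form an open set of full measure in $B$, and $\tau$ is smooth on this set.
\item[(iv)] If $\Gamma=\p M$, then $M^\Gamma=M$. If in addition $\oM$ is non-trapping, then $\widehat\Omega$ is dense in $SM$.
\end{itemize}
\end{Lemma}

\begin{proof}
Claim (i) holds at $t=0$. It then holds for all $t$, because $\alpha$ is invariant under the geodesic flow and equals $1$ on its generator. Hence $\Phi$ pulls the Liouville form $\alpha\wedge(d\alpha)^{n-1}$ back to the volume form $dt\wedge(d\lambda)^{n-1}$, and so $\Phi$ is a local diffeomorphism. The set in (ii) is open since $\tau$ is lower semicontinuous. On it, $(w,t)$ is recovered from $\Phi(w,t)$ by following the geodesic backwards to its first boundary point. This proves (ii).

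The volume of $SM$ is finite, so $\tau<\infty$ almost everywhere. The vectors whose geodesics are somewhere tangent to $\p M$ form a null set in $SN$, because this set is a smooth image of the $(2n-2)$-dimensional manifold $S\p M\times\R$. By Fubini's theorem, almost every $w$ is regular. The remaining claims of (iii) follow from the implicit function theorem.

A shortest path from $p\in M$ to $\p M$ is a geodesic normal to the boundary, which gives the first claim of (iv). In the non-trapping case, every vector of $SM$ outside the null set just described lies in $\widehat\Omega$.
\end{proof}

\subsection{The boundary metric and the common regular set}
From here until the end of Section \ref{sec:global} we assume \eqref{eq:data}, and an index $i$ refers to $\oM_i$.

\begin{Lemma}
The map $\phi:\Gamma_1\to\Gamma_2$ is an isometry.
\end{Lemma}

\begin{proof}
The vectors based at points of $D_i$ are dense in $\widehat\Omega_i$. By Lemma \ref{le:param}(ii), the closure of $\bigcup_{p\in D_i}R_{\Gamma_i}(p)$ is therefore the closed unit ball bundle of $\Gamma_i$. By \eqref{eq:data}, $D\phi$ maps one of these bundles onto the other.
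\end{proof}

We now identify $\Gamma_1$ and $\Gamma_2$ by $\phi$, so that $\Gamma$, $B$ and $\lambda$ are common to both manifolds. Let $\cB\subset B$ be the set of vectors that are regular for both. It is open and dense. For $w\in\cB$, by the \emph{segment} $\beta^i_w$ we mean the restriction of $\beta_w^i$ to $[0,\tau_i(w)]$. Define
\[
\Omega_i=\{\Phi_i(w,t);\ w\in\cB,\ 0<t<\tau_i(w)\},\qquad V_i=\pi(\Omega_i).
\]
Then $\Omega_i$ is open and dense in $\widehat\Omega_i$, and $V_i$ is open and dense in $M_i^\Gamma$. For $\xi\in\Omega_i$ we write $(w(\xi),t(\xi))$ for its coordinates. For $p\in M_i$ we put $\rho_i(p)=R_{\Gamma_i}(p)\cap\cB$. By \eqref{eq:incidence}, this is the set of $w\in\cB$ whose segment $\beta^i_w$ passes through $p$.

\section{The reconstruction of local isometries}\label{sec:local}

No geometric hypothesis is used in this section, so each statement also holds with the two manifolds interchanged.

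\subsection{Crossing geodesics}
Call $w,w'\in\cB$ \emph{independent} if the segments $\beta^2_w$ and $\beta^2_{w'}$ are neither equal nor reverses of each other. For each $\xi\in\Omega_1$ there is $\xi'\in\Omega_1$, with the same base point $p$, such that $w(\xi)$ and $w(\xi')$ are independent. Indeed, at most two values of $w(\xi')$ are excluded, each segment passes through $p$ finitely many times, and $\Omega_1\cap S_pM_1$ is infinite.

\begin{Lemma}\label{le:cross}
Let $w,w'$ be smooth maps from a manifold $Z$ to $\cB$, and suppose that $w(z_0)$ and $w'(z_0)$ are independent. Then on a neighbourhood of $z_0$ there are finitely many smooth $\R^2$-valued maps $(s_j,s_j')$, with pairwise different values at each point, such that every solution of
\begin{equation}\label{eq:cross}
\beta^2_{w(z)}(s)=\beta^2_{w'(z)}(s'),\qquad 0\le s\le\tau_2(w(z)),\quad 0\le s'\le\tau_2(w'(z))
\end{equation}
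is one of the pairs $(s_j(z),s_j'(z))$.
\end{Lemma}

\begin{proof}
Each segment is a maximal piece of its geodesic in $\oM_2$. Hence, at a solution for $z=z_0$, the two velocities are linearly independent, as otherwise the segments would agree up to orientation. In a chart, compose $\beta^2_{w(z)}(s)-\beta^2_{w'(z)}(s')$ with a linear map to $\R^2$ that is injective on the span of these velocities. By the implicit function theorem, for $z$ near $z_0$ the resulting map has exactly one zero near the given solution, and this zero is smooth in $z$.

In particular the solutions for $z_0$ are isolated, so there are finitely many. By compactness, every solution for $z$ near $z_0$ is close to one of them.
\end{proof}

\subsection{Matchings}

\begin{Definition}
A \emph{matching} is a smooth map $F:U\to N_2$, defined on an open set $U\subset V_1$, such that $F(p)\in M_2$ and $\rho_2(F(p))=\rho_1(p)$ for all $p$ in a dense subset of $U$.
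\end{Definition}

\begin{Lemma}\label{le:maxwell}
A matching $F$ is a local isometry into $V_2$, and its local inverses are matchings from $M_2$ to $M_1$. A vector $\xi\in SU$ lies in $\Omega_1$ if and only if $DF\xi\in\Omega_2$. In that case
\begin{equation}\label{eq:shift}
DF\xi=\Phi_2\big(w(\xi),t(\xi)+c(\xi)\big),\qquad 0<t(\xi)+c(\xi)<\tau_2(w(\xi)),
\end{equation}
where $c$ is locally constant on $\Omega_1\cap SU$.
\end{Lemma}

\begin{proof}
The point $F(\pi\xi)$ lies on the segment $\beta^2_{w(\xi)}$ for a dense set of $\xi\in\Omega_1\cap SU$, and hence for all of them by continuity.

Fix $\xi_0\in\Omega_1\cap SU$. Near $\pi\xi_0$ choose a smooth section $X'$ of $\Omega_1$ such that $w(\xi_0)$ and $w(X'(\pi\xi_0))$ are independent. The point $F(\pi\xi)$ lies on the segments in $\oM_2$ of both $w(\xi)$ and $w(X'(\pi\xi))$. By Lemma \ref{le:cross}, a neighbourhood of $\xi_0$ is covered by the finitely many closed sets on which
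\[
F(\pi\xi)=\beta^2_{w(\xi)}(s_j(\xi)),\qquad 0\le s_j(\xi)\le\tau_2(w(\xi)).
\]
So, arbitrarily close to $\xi_0$, there is a non-empty open set $O$ on which this holds for a single $j$. We may assume that $O$ is a product of connected sets in a local trivialization of $SU$.

On $O$ put $\Theta(\xi)=\Phi_2(w(\xi),s_j(\xi))$ and $c=s_j-t$. Then $\pi\circ\Theta=F\circ\pi$, and Lemma \ref{le:param}(i) gives $\Theta^*\alpha_2=\alpha_1+dc$. That is,
\[
\langle\Theta\xi,DF\,D\pi\,Y\rangle_{g_2}=\langle\xi,D\pi\,Y\rangle_{g_1}+dc(Y),\qquad Y\in T_\xi O .
\]
Taking $Y$ vertical, we see that $c$ is a function of the base point $p=\pi\xi$. With $a=\nabla c(p)$, the identity becomes
\[
(D_pF)^*\Theta\xi=\xi+a,\qquad \xi\in O\cap S_pM_1 .
\]
As $n\ge2$, an open piece of a sphere lies in no hyperplane. Thus the adjoint $(D_pF)^*$ is surjective, and so it has an inverse $T$. Since $\Theta\xi$ is a unit vector, $|T(\xi+a)|^2=1$ for $\xi$ in an open subset of $S_pM_1$. By analyticity this holds on the whole sphere. Comparing $\xi$ with $-\xi$ gives $\langle T\xi,Ta\rangle=0$ for all $\xi$, so $a=0$. Hence $T$ is an isometry, $D_pF=T$, and on $O$ we have $\Theta=DF$ and $dc=0$.

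The union of such sets $O$ is dense in $\Omega_1\cap SU$, which projects onto $U$. So $F$ is a local isometry. Its image is open and contained in $\oM_2$, and hence lies in $M_2$. By continuity, $DF\xi$ is a velocity of the segment $\beta^2_{w(\xi)}$ for every $\xi\in\Omega_1\cap SU$. It is based at an interior point, so it lies in $\Omega_2$. Thus \eqref{eq:shift} holds with the smooth function $c=t\circ DF-t$, whose differential vanishes on a dense set and therefore everywhere.

A local inverse of $F$ is defined on an open subset of $V_2$, and it is a matching by definition. Applying what we have proved to it, we see that $DF\xi\in\Omega_2$ implies $\xi\in\Omega_1$.
\end{proof}

We fix the following notation near a point $p_0\in V_1$. Choose smooth sections $X,X'$ of $\Omega_1$ near $p_0$ such that $w=w\circ X$ and $w'=w\circ X'$ are independent at $p_0$. Let $W\subset V_1$ be a coordinate ball around $p_0$ on which Lemma \ref{le:cross} applies to these two maps. Define smooth maps
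\begin{equation}\label{eq:Fj}
F_j:W\to N_2,\qquad F_j(p)=\beta^2_{w(p)}(s_j(p)),\qquad j=1,\dots,k .
\end{equation}

\begin{Proposition}\label{pr:dense}
The union of the domains of all matchings is dense in $V_1$, and the union of their images is dense in $V_2$.
\end{Proposition}

\begin{proof}
Let $p\in D_1\cap W$. By \eqref{eq:data} there is $q\in M_2$ with $\rho_2(q)=\rho_1(p)$. This point lies on both segments $\beta^2_{w(p)}$ and $\beta^2_{w'(p)}$, so $q=F_j(p)$ for some $j$. Thus the dense set $D_1\cap W$ is covered by $k$ sets, on each of which one $F_j$ preserves $\rho$. One of these sets is dense in a non-empty open subset of $W$, and there $F_j$ is a matching. Since $W$ can be taken arbitrarily small, the first claim follows. For the second, interchange the manifolds and take local inverses.
\end{proof}

\section{The branch points}\label{sec:branch}

\subsection{Limits of matchings}
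For $p\in V_1$, let $\cA_p$ be the set of all limits of sequences $D_{p_m}G_m$, where the $G_m$ are matchings and $p_m\to p$. Each element of $\cA_p$ is a linear isometry $T_pM_1\to T_qN_2$ for some $q\in\oM_2$. The set $\cA_p$ is non-empty by Proposition \ref{pr:dense} and compactness. We call $p$ a \emph{branch point} if $\cA_p$ has more than one element, and we write $P\subset V_1$ for the set of branch points.

\begin{Lemma}\label{le:limit}
Let $A\in\cA_p$. There is a locally constant function $c_A$ on $\Omega_1\cap S_pM_1$ such that, on this set,
\[
A\xi=\Phi_2\big(w(\xi),t(\xi)+c_A(\xi)\big),\qquad 0\le t(\xi)+c_A(\xi)\le\tau_2(w(\xi)).
\]
\end{Lemma}

\begin{proof}
In a local trivialization, a given $\xi\in\Omega_1\cap S_pM_1$ has a neighbourhood $U\times O\subset\Omega_1$ with $O$ connected. On $\{p_m\}\times O$, the matching $G_m$ satisfies \eqref{eq:shift} with a constant $c_m$. These constants are bounded, so we may pass to the limit along a subsequence. The resulting value $c_A(\xi)$ is unique, since $\Phi_2(w,\cdot)$ is injective on $[0,\tau_2(w)]$.
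\end{proof}

\begin{Lemma}\label{le:sheets}
With $W$ and $F_j$ as in \eqref{eq:Fj}, there are relatively closed sets $C_1,\dots,C_k\subset W$ that cover $W$, each of them the closure of an open set, such that
\[
\cA_p=\{D_pF_j;\ p\in C_j\}\quad\text{for }p\in W,\qquad P\cap W=\bigcup_{i\ne j}(C_i\cap C_j).
\]
In particular $P$ is closed in $V_1$.
\end{Lemma}

\begin{proof}
Let $G$ be a matching defined near $p\in W$. By \eqref{eq:shift}, the pair of times $(t(DG\,X),t(DG\,X'))$ is a continuous solution of \eqref{eq:cross}. Near $p$ it therefore equals $(s_j,s_j')$ for a single $j$, and there $G=F_j$. Let $U_j\subset W$ be the open set of points at which this happens for some $G$ with index $j$, and let $C_j$ be its closure in $W$.

The sets $C_j$ cover $W$ by Proposition \ref{pr:dense}. The formula for $\cA_p$ follows by passing to subsequences with a fixed $j$. For $p\in C_j$, continuity shows that $(s_j(p),s_j'(p))$ solves \eqref{eq:cross} and that
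\[
D_pF_j\,X(p)=\Phi_2(w(p),s_j(p)),\qquad D_pF_j\,X'(p)=\Phi_2(w'(p),s_j'(p)).
\]
The pairs $(s_j(p),s'_j(p))$ are different for different $j$. Hence $D_pF_i\ne D_pF_j$ whenever $p\in C_i\cap C_j$ and $i\ne j$.
\end{proof}

We call a closed subset $E$ of a manifold \emph{thin} if $W\setminus E$ is non-empty and connected for every coordinate ball $W$.

\begin{Lemma}\label{le:thin}
If $P$ is thin in $V_1$, then $P=\emptyset$.
\end{Lemma}

\begin{proof}
The connected set $W\setminus P$ is the disjoint union of the relatively closed sets $C_j\setminus P$, so only one of these is non-empty. A non-empty $C_j$ has interior points, while $P$ has none. Thus only one $C_j$ is non-empty, and $P\cap W=\emptyset$.
\end{proof}

\subsection{Manifolds with few focusing points}

\begin{Proposition}\label{pr:focus}
If $\cH^{n-1}(\cF(\oM_2))=0$, then $P=\emptyset$.
\end{Proposition}

\begin{proof}
Let $A,A'\in\cA_p$ be different, with values in $T_qN_2$ and $T_{q'}N_2$ respectively. The set $\Omega_1\cap S_pM_1$ spans $T_pM_1$, so $A\xi\ne A'\xi$ for some $\xi$ in it. By Lemma \ref{le:limit}, $c_{A'}-c_A$ equals a constant $\ell\ne0$ on a neighbourhood $O\subset S_pM_1$ of $\xi$. We may assume that $\ell>0$. Every geodesic with initial velocity in $A(O)$ then stays in $\oM_2$ for time $\ell$ and arrives at $q'$. Likewise, those with initial velocity in $-A'(O)$ arrive at $q$. So $q$ and $q'$ are both focusing points.

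By Lemma \ref{le:sheets}, it follows that
\[
P\cap W\subset\bigcup_{j}\big(C_j\cap F_j^{-1}(\cF(\oM_2))\big).
\]
The map $F_j$ is a local diffeomorphism near every point of $C_j$, so $\cH^{n-1}(P)=0$.

A closed set with this property is thin. Indeed, its radial projection from any point outside it is a null set in the sphere. So any two points of a coordinate ball that are outside the set are joined by two straight segments that avoid it. Now apply Lemma \ref{le:thin}.
\end{proof}

\subsection{Non-trapping manifolds}
The key step is a parity argument. It shows that a non-trapping manifold cannot image one point isometrically onto another in all directions.

\begin{Lemma}\label{le:parity}
Let $\oM$ be non-trapping, let $q,q'\in\oM$, and let $L:T_qN\to T_{q'}N$ be a linear isometry. Suppose that for a dense set of $\eta\in S_qN$ there is $c\in\R$ such that
\begin{equation}\label{eq:twin}
\dot\gamma_\eta(c)=L\eta,\qquad \gamma_\eta(t)\in\oM\ \text{ for all $t$ between $0$ and $c$}.
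\end{equation}
Then $q=q'$ and $L$ is the identity.
\end{Lemma}

\begin{proof}
The function $\tau_{exit}$ is finite and upper semicontinuous on the compact set $S\oM$, so it is bounded. Hence the set of pairs $(\eta,c)$ that satisfy \eqref{eq:twin} is compact, and it projects onto all of $S_qN$. For each $\eta$ the number $c$ is unique, because two values would give a closed geodesic in $\oM$. So $c=c(\eta)$ has a compact graph and is continuous.

We have $\dot\gamma_{-\eta}(-c)=-\dot\gamma_\eta(c)=L(-\eta)$, so $c(-\eta)=-c(\eta)$. As $S_qN$ is connected, $c$ has a zero, and therefore $q=q'$. A non-zero value of $|c|$ is now the length of a geodesic loop, so it is at least the injectivity radius of $N$. By connectedness $c\equiv0$, and $L$ is the identity.
\end{proof}

To use this at a point $p$, we need $\Omega_1$ to be dense in the fibre over $p$. That may fail at some points, because the boundary need not be convex and $\oM_1$ is not assumed to be non-trapping. The next lemma shows that such points are harmless.

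\begin{Lemma}\label{le:separation}
Let $V$ be a Riemannian manifold without boundary. Let $\Omega\subset SV$ be open, dense and a union of orbits of the local geodesic flow. Let $E\subset V$ be a closed set such that $\Omega\cap S_pV$ is not dense in $S_pV$ for any $p\in E$. Then $E$ is thin.
\end{Lemma}

\begin{proof}
Let $(O_m)$ be a countable base for the topology of $SV$, and put
\[
E_m=\pi(O_m)\setminus\pi(O_m\cap\Omega).
\]
Each $E_m$ is nowhere dense and is relatively closed in the open set $\pi(O_m)$. By assumption $E\subset\bigcup_mE_m$, so $E$ has no interior points by Baire's theorem.

Suppose that, for a coordinate ball $W$, the set $W\setminus E$ is the disjoint union of two non-empty open sets $U$ and $U'$. Let $C$ be the closure of $U$ in $W$, and let $H$ be the boundary of $C$ in $W$. Then $\emptyset\ne H\subset E$. By Baire's theorem in $H$, there are $m$ and an open set $W'\subset W\cap\pi(O_m)$ with $\emptyset\ne H\cap W'\subset E_m$.

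We claim that if a geodesic $\gamma:[0,b]\to W'$ has all its velocities in $O_m$, then $C$ contains both of its endpoints or neither. Suppose that one endpoint is in $C$ and the other is not. A small perturbation of $\gamma$ runs in $W'$, has all its velocities in $O_m\cap\Omega$, and has one endpoint in $U$ and the other outside $C$. This geodesic must meet $H\cap W'\subset E_m$, which contradicts the definition of $E_m$.

Now take $p\in H\cap W'$ and $\xi\in O_m\cap S_pV$, and let $x=\gamma_\xi(b)$ with $b>0$ small. Since $p\in C$, the claim gives $x\in C$. Every $p'$ near $p$ is joined to $x$ by a geodesic that is $C^1$-close to $\gamma_\xi|_{[0,b]}$, so $p'\in C$ as well. Thus $p$ is an interior point of $C$, which is a contradiction.
\end{proof}

\begin{Proposition}\label{pr:nontrap}
If $\Gamma_i=\p M_i$ for $i=1,2$ and $\oM_2$ is non-trapping, then $P=\emptyset$.
\end{Proposition}

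\begin{proof}
By Lemma \ref{le:param}(iv), $\Omega_2$ is dense in $SM_2$. By Lemma \ref{le:maxwell} and Proposition \ref{pr:dense}, $\Omega_1$ is then dense in $SV_1$.

Suppose that $\Omega_1\cap S_pM_1$ is dense in $S_pM_1$, and let $A,A'\in\cA_p$. By Lemma \ref{le:limit}, for each $\xi\in\Omega_1\cap S_pM_1$ the vectors $A\xi$ and $A'\xi$ are velocities of the same segment $\beta^2_{w(\xi)}$. So Lemma \ref{le:parity} applies to $L=A'A^{-1}$ and gives $A=A'$. Hence $p\notin P$.

Lemma \ref{le:separation}, with $V=V_1$, $\Omega=\Omega_1$ and $E=P$, now shows that $P$ is thin. By Lemma \ref{le:thin} it is empty.
\end{proof}

\section{The reconstruction of the Riemannian manifold}\label{sec:global}

\begin{Proposition}\label{pr:global}
If $P=\emptyset$, then $\tau_1=\tau_2$ on $B$, and there is a Riemannian isometry $\Psi:M_1^\Gamma\to M_2^\Gamma$ with
\begin{equation}\label{eq:Psi}
\Psi(\beta^1_w(t))=\beta^2_w(t),\qquad w\in B,\quad 0<t<\tau_1(w).
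\end{equation}
\end{Proposition}

\begin{proof}
For $p\in V_1$, let $\Psi(p)$ be the base point of the image of the unique element of $\cA_p$. In Lemma \ref{le:sheets} the sets $C_j$ are now disjoint, so one of them is all of $W$, and there $\Psi=F_j$. Thus $\Psi$ is smooth. It extends every matching, so by Proposition \ref{pr:dense} it is itself a matching. By Lemma \ref{le:maxwell},
\[
D\Psi\,\Phi_1(w,t)=\Phi_2(w,t+c(w)),\qquad w\in\cB,\quad 0<t<\tau_1(w),
\]
where $c$ is locally constant on $\cB$, $c\ge0$ and $c+\tau_1\le\tau_2$.

By Lemma \ref{le:maxwell} and Proposition \ref{pr:dense}, the set $D\Psi(\Omega_1)$ is dense in $\Omega_2$. In the coordinates $(w,s)$ of $\Omega_2$ it is given by $c(w)<s<c(w)+\tau_1(w)$. As $c$, $\tau_1$ and $\tau_2$ are continuous on $\cB$, we conclude that $c=0$ and $\tau_1=\tau_2$ on $\cB$. So $D\Psi:\Omega_1\to\Omega_2$ is a bijection, and $\Psi(V_1)=V_2$.

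Suppose that $\Psi(p)=\Psi(p')=q$, and take $\eta\in\Omega_2\cap S_qM_2$. Both $(D_p\Psi)^{-1}\eta$ and $(D_{p'}\Psi)^{-1}\eta$ lie in $\Omega_1$ by Lemma \ref{le:maxwell}. They are therefore equal, and $p=p'$. Thus $\Psi:V_1\to V_2$ is an isometry that satisfies \eqref{eq:Psi} for $w\in\cB$.

It remains to extend $\Psi$. Define a smooth map $f:\widehat\Omega_1\to N_2$ by $f(\Phi_1(w,t))=\beta^2_w(t)$. On the dense set $\Omega_1$ we have $f=\Psi\circ\pi$, so $Df$ annihilates all vertical vectors. Hence, near any point of $\widehat\Omega_1$, we have $f=F\circ\pi$ for a smooth map $F$, and $F$ agrees with $\Psi$ on a dense subset of its domain. These maps fit together to a smooth extension $\Psi:M_1^\Gamma\to\oM_2$ that satisfies \eqref{eq:Psi}.

By continuity the extension is a local isometry, so its image lies in $M_2$. This shows that $\tau_2\ge\tau_1$ on $B$ and that $\Psi(M_1^\Gamma)\subset M_2^\Gamma$. The same argument applies to $\Psi^{-1}:V_2\to V_1$. So $\tau_1=\tau_2$, and the two extensions are inverse to each other.
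\end{proof}

\begin{proof}[Proof of Theorems \ref{th:nontrapping} and \ref{th:generic}]
By symmetry we may assume that the non-trapping or focusing hypothesis concerns $\oM_2$. Proposition \ref{pr:nontrap} or \ref{pr:focus} gives $P=\emptyset$, and Proposition \ref{pr:global} gives an isometry $\Psi:M_1^\Gamma\to M_2^\Gamma$. Taking $w=0$ in \eqref{eq:Psi}, we see that near each point of $\Gamma_1$ the map $\Psi$ is $(z,t)\mapsto(\phi(z),t)$ in boundary normal coordinates. So it extends smoothly to $\Gamma_1$ by $\phi$. This proves the first claim of Theorem \ref{th:generic}.

If $\Gamma_i=\p M_i$, then $M_i^\Gamma=M_i$ by Lemma \ref{le:param}(iv). This proves Theorem \ref{th:nontrapping} and case (a) of Theorem \ref{th:generic}.

Consider case (b). The conclusion of Proposition \ref{pr:global} is symmetric, so we may assume that $\p M_1$ is strictly convex. Then any two distinct points of $\oM_1$ are joined by a minimizing geodesic that lies in $M_1$ apart from its endpoints (see, for instance, \cite{PS}). By strict convexity, it is transversal to $\p M_1$ at any endpoint on the boundary. It follows that $M_1^\Gamma=M_1$, and that every point of $\p M_1$ has the form $\beta^1_w(\tau_1(w))$ with $w\in B$.

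The manifold $\oM_i$ is the completion of $M_i$ in its length metric, so $\Psi$ extends continuously to $\oM_1$. By \eqref{eq:Psi} and $\tau_1=\tau_2$, the extension maps $\p M_1$ into $\p M_2$. Hence $\Psi(M_1)=\Psi(\oM_1)\cap M_2$ is open and closed in $M_2$, and so it equals $M_2$. An isometry $M_1\to M_2$ preserves the distance to the boundary and the gradient lines of that distance. In boundary normal coordinates it therefore has the form $(z,t)\mapsto(\psi(z),t)$ with a diffeomorphism $\psi:\p M_1\to\p M_2$, and it extends smoothly to the boundary.
\end{proof}

\section{The counterexamples}\label{sec:examples}

\subsection{Two metrics on a ball}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Let $\oM$ be the ball of radius $\pi$ in $\R^n$, with polar coordinates $(r,\theta)\in[0,\pi]\times S^{n-1}$. Choose a smooth function $f$ on $[0,\pi]$ with
\[
f(r)=\sin r\ \text{ for } r\le 3\pi/4,\qquad f>0\ \text{ on }(0,\pi],\qquad f'(\pi)>0 .
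\]
Choose $h\in C_0^\infty((\pi/4,3\pi/4))$ with
\[
|h|<1,\qquad h(\pi-r)=-h(r),\qquad \int_{\pi/2}^{\pi}h\,dr\ne0,
\]
and put
\[
g_\pm=(1\pm h(r))^2\,dr^2+f(r)^2g_{S^{n-1}} .
\]
These metrics are smooth and agree outside the band $Z=\{\pi/4\le r\le3\pi/4\}$. The boundary is strictly convex because $f'(\pi)>0$. This proves (i), and a small choice of $h$ gives the last claim of the theorem.

To prove (iii), consider the set of points at distance $d$ from the boundary. Since $\int h\,dr=0$, for $\pi/4\le d\le3\pi/4$ these sets are the spheres $\{r=\mathrm{const}\}$ in $Z$, for both metrics. On this interval of $d$, their volume has a unique maximum. It is attained at $r=\pi/2$, that is, at
\[
d_\pm=\frac\pi2\pm\int_{\pi/2}^\pi h\,dr .
\]
An isometry would force $d_+=d_-$, which is false.

For (ii), define a discontinuous bijection $J:M\to M$ by
\[
J(r,\theta)=(\pi-r,-\theta)\ \text{ on }Z,\qquad J=\mathrm{id}\ \text{ outside }Z .
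\]
We shall show that, for each $w\in B$, the map $J$ sends the set $\beta_w^+((0,\tau_+(w)))$ onto the set $\beta^-_w((0,\tau_-(w)))$. By strict convexity, geodesics from the interior meet $\p M$ only transversally. So this gives $R^+_{\p M}(p)=R^-_{\p M}(Jp)$ for all $p\in M$, and hence (ii).

Both geodesics lie in a common plane through the origin, which is totally geodesic and invariant under $J$. We may therefore assume that $n=2$ and regard $\theta$ as an angle, so that $J(r,\theta)=(\pi-r,\theta+\pi)$ on $Z$. The two geodesics have the same Clairaut constant $\kappa=f^2\dot\theta$, and they satisfy
\[
(1\pm h)^2\dot r^2=1-\kappa^2/f^2 .
\]
They coincide as long as $r>3\pi/4$, and there is nothing to prove if they never reach $r=3\pi/4$. If they do, then $|\kappa|\le\min_{[3\pi/4,\pi]}f<\sin(\pi/4)$, where the last inequality holds because $f'(3\pi/4)<0$. So each of them crosses $Z$ inwards, passes through the spherical cap $\{r<\pi/4\}$, and crosses $Z$ outwards.

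We describe these crossings as graphs $\theta=\theta^{in}_\pm(r)$ and $\theta=\theta^{out}_\pm(r)$. Let $\theta_0^{in}$ and $\theta_0^{out}$ be the corresponding functions for $h=0$. They describe two arcs of one great circle on the unit sphere. A great circle is invariant under the antipodal map, so
\begin{equation}\label{eq:antipode}
\theta_0^{out}(\pi-r)=\theta_0^{in}(r)+\pi\pmod{2\pi}.
\end{equation}
Put
\[
\delta(r)=\int_r^{3\pi/4}\frac{\kappa\,h(u)\,du}{\sin u\,\sqrt{\sin^2u-\kappa^2}} .
\]
The integrand is odd about $\pi/2$. Hence $\delta(\pi-r)=\delta(r)$, and $\delta$ vanishes at $r=\pi/4$ and at $r=3\pi/4$. Integrating $d\theta/dr$ along the inward crossing gives
\[
\theta^{in}_\pm(r)=\theta_0^{in}(r)\pm\delta(r).
\]
Thus both geodesics enter the cap at the same point, and with the same velocity, as the great circle, and they follow it there. Integrating along the outward crossing then gives
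\[
\theta^{out}_\pm(r)=\theta_0^{out}(r)\mp\delta(r).
\]
So they leave $Z$ at the same point with the same velocity. By reflection symmetry about their innermost point, they then go on to the boundary without returning to $Z$. In particular they have the same image outside $Z$.

Inside $Z$, these formulas and \eqref{eq:antipode} yield, modulo $2\pi$,
\[
\theta_-^{out}(\pi-r)=\theta_+^{in}(r)+\pi,\qquad \theta_-^{in}(\pi-r)=\theta_+^{out}(r)+\pi .
\]
Thus $J$ maps the inward crossing for $g_+$ onto the outward crossing for $g_-$, and the outward crossing for $g_+$ onto the inward crossing for $g_-$. This proves (ii).
\end{proof}

The same oddness shows that $\tau_+=\tau_-$. Hence the example persists if the lens data are added to the measurements.

\subsection{Partial data on non-trapping manifolds}

\begin{Proposition}\label{pr:waveguide}
For every $n\ge2$ there are non-trapping $n$-balls $\oM_k$, $k=2,3,\dots$, with a common non-empty open piece of boundary $\Gamma$, such that the collection $\{R_\Gamma(p);\ p\in M_k\}$ does not depend on $k$, while the visible parts $M_k^\Gamma$ have pairwise different volumes.
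\end{Proposition}

\begin{proof}
Give $\R\times\{y\in\R^{n-1};\ |y|<1\}$ the metric pulled back from the unit sphere $S^n\subset\mathbb C\times\R^{n-1}$ by
\[
(x,y)\mapsto\big(\sqrt{1-|y|^2}\,e^{ix},y\big).
\]
The quantity $(1-|y|^2)\dot x$ is constant along geodesics. If it is zero, the geodesic reaches $|y|=1$ in finite time. If it is positive, then $x$ increases without bound and $\gamma(t+2\pi)=G\gamma(t)$, where $G(x,y)=(x+2\pi,y)$. The case where it is negative is symmetric.

Let $\chi$ be a smooth convex function that vanishes on $(-\infty,0]$ and has $\chi'>0$ on $(0,\infty)$. Put
\[
M_k=\{|y|^2+\chi(-x)+\chi(x-2\pi k)<1/4\},\qquad \Gamma=\p M_k\cap\{x<0\}.
\]
Each $\oM_k$ is a smooth non-trapping ball, and $\Gamma$ does not depend on $k$. Let $R^k$ denote the scattering sets of $M_k$, and let $p\in M_k$.

If $x(p)\le2\pi k$, then $R^k(p)=R^{k+1}(p)$. Indeed, $x$ is monotone along geodesics, and the two domains agree in $\{x\le2\pi k\}$.

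If $x(p)\ge2\pi$, then $R^k(p)=R^{k+1}(Gp)$. Indeed, a geodesic in $\oM_k$ from $\Gamma$ to $p$ contains a full period in the slab $0\le x\le2\pi$. Repeating this period gives a geodesic in $\oM_{k+1}$ from $\Gamma$ to $Gp$ with the same initial velocity. Removing a period reverses the construction.

For $k\ge2$, these two rules account for all points of $M_k$ and of $M_{k+1}$. So the two collections coincide.

The same rules apply to visibility. Hence $M_{k+1}^\Gamma$ is obtained from $M_k^\Gamma$ by translating the part in $\{x\ge2\pi\}$ by $G$ and inserting the open set $M_{k+1}^\Gamma\cap\{2\pi<x<4\pi\}$. This set is non-empty, because the axis $y=0$ is a geodesic that meets $\Gamma$ transversally. So the volume of $M_k^\Gamma$ is strictly increasing in $k$.
\end{proof}

\end{document}
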